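\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Top{\operatorname{\bf Top}}
\newcommand\PTop{\operatorname{\bf PTop}}
\newcommand\dSpace{\operatorname{\bf d-Space}}
\newcommand\CReg{\operatorname{\bf CReg}}
\newcommand\Fr{\operatorname{\bf Fr}}
\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\Set{\operatorname{\bf Set}}
\newcommand\id{\operatorname{id}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ca{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cd{\mathcal D}
\newcommand\cf{\mathcal F}
\newcommand\ch{\mathcal H}
\newcommand\ci{\mathcal I}
\newcommand\ck{\mathcal K}
\newcommand\cm{\mathcal M}
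\newcommand\crr{\mathcal R}
\newcommand\ct{\mathcal T}
\newcommand\R{\mathbb R}
\newcommand\con{\mathfrak c}
\newcommand\gen[1]{\langle #1\rangle}


\begin{document}
\title{The local presentability of generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fajstrup and Rosick\'y stated that the objects generated by a small subcategory of a fibre-small topological category form a locally presentable category. We show that this statement is equivalent to Vop\v enka's principle, and we replace it by a necessary and sufficient condition which needs no large cardinals. The condition always holds for topological spaces and for d-spaces, where we obtain optimal presentability ranks. The category of Fr\"olicher spaces is locally $\lambda$-presentable if and only if $\lambda$ is $\omega_1$-strongly compact.
\end{abstract}

\maketitle

\section{Introduction}

We determine when the category $\ck_\ci$ of objects generated by a small full subcategory $\ci$ of a topological category $\ck$ is locally presentable. The question comes from J. H. Smith's proposal to do homotopy theory in the category $\Top_\Delta$ of spaces generated by simplices. The main theorem of Fajstrup and Rosick\'y (\cite{FR}, 3.6) says that $\ck_\ci$ is locally presentable whenever $\ck$ is fibre-small. It is the standard reference for the local presentability of $\Top_\Delta$ and of categories of directed spaces (see, e.g., \cite{G1}, \cite{G2}). Its proof has a gap (see \ref{gap}), and we know of no earlier discussion of this.

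The gap cannot be closed in the usual set theory. We prove that the theorem is equivalent to Vop\v enka's principle, and that this remains so if $\ck$ is required to be a full subcategory of $\Top$ and $\ci$ to consist of simplices (\ref{vp}). What holds without any set-theoretic assumption, and without fibre-smallness, is that $\ck_\ci$ is locally presentable if and only if final lifts have a compactness property, which we call boundedness (\ref{criterion}).

We verify this property for every small $\ci$ in $\Top$, and in every category obtained from $\Top$ by adding a set of relations and a set of axioms (\ref{zfc}). Hence the applications in \cite{FR}, 3.7, 4.4 and 4.7 are true, and we get them with the best possible rank. Both $\Top_\Delta$ and the category $\dSpace_\cB$ of d-spaces generated by cubes are locally $\lambda$-presentable exactly for $\lambda>2^{\aleph_0}$. Spaces with at most $\kappa$ points generate a locally $(2^\kappa)^+$-presentable category, and this is optimal for every infinite $\kappa$ (\ref{sharp}). An upper estimate in terms of $2^{\aleph_0}$, resting on the argument of \cite{FR}, was given for multipointed d-spaces by Gaucher (\cite{G1}, Section 3).

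Large cardinals are needed for familiar categories too. Fr\"olicher spaces form a fibre-small topological category generated by the real line, and it is locally $\lambda$-presentable exactly when $\lambda$ is $\omega_1$-strongly compact (\ref{fro}). We also find the exact strength of the theorem for categories with an initially dense set of objects (\ref{simple}), and we show that it can fail for simplices in the category of completely regular spaces (\ref{creg}).

The use of rigid classes to destroy local presentability is taken from Rosick\'y, Trnkov\'a and Ad\'amek \cite{RTA} (see \cite{AR}, Chapter 6). Our use of reduced powers follows the work on radicals of abelian groups in \cite{EA} and \cite{BM}.

\section{Presentability and large cardinals}

We work in G\"odel--Bernays set theory with choice, which is conservative over ZFC. The letter $\lambda$ always denotes an infinite regular cardinal, $P_\lambda S$ is the $\lambda$-directed poset of subsets of $S$ of cardinality less than $\lambda$, and $\con=2^{\aleph_0}$.

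Our terminology is that of \cite{AR}. In a locally $\lambda$-presentable category, each object is presentable and is a $\lambda$-directed colimit of $\lambda$-presentable objects. Such a category is also locally $\lambda'$-presentable for regular $\lambda'>\lambda$. A cocomplete category with a small dense full subcategory of $\lambda$-presentable objects is locally $\lambda$-presentable (\cite{AR}, 1.20).

A \textit{graph} is a set with a binary relation. A class of graphs is \textit{rigid} if the only homomorphisms between its members are identities. \textit{Vop\v enka's principle} says that no proper class of graphs is rigid. It implies that measurable cardinals exist, so its negation is consistent if ZFC is. We need the following two results.

\begin{theo}[\cite{AR}, 6.14]\label{ar}
Under Vop\v enka's principle, every cocomplete category with a small dense full subcategory is locally presentable.
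\end{theo}

\begin{theo}[Trnkov\'a \cite{T}]\label{trn}
There is a class of metric spaces which, together with all non-constant continuous maps between them, form a category isomorphic to the category of graphs.
\end{theo}

Filters are proper unless we say otherwise. We call $\lambda$ \textit{$\mu$-strongly compact} if every $\lambda$-complete filter on any set is contained in a $\mu$-complete ultrafilter (see \cite{BM}). An ultrafilter is $\mu^+$-complete if and only if each map to a set of cardinality at most $\mu$ is constant on one of its members. An $\omega_1$-complete ultrafilter is $\con^+$-complete, as one sees by treating the coordinates of a map to $2^\omega$ separately. So $\omega_1$-strong compactness and $\con^+$-strong compactness coincide.

The sets $B\subseteq\lambda$ with $|\lambda\setminus B|<\lambda$ form a $\lambda$-complete filter which is contained in no principal ultrafilter. Hence a $\mu^+$-strongly compact $\lambda$ is greater than $\mu$, and an $\omega_1$-strongly compact cardinal can exist only if a measurable one does (see \cite{J}, Chapter 10).

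\section{Bounded generation}

Let $U:\ck\to\Set$ be a topological functor. Thus $U$ is faithful, cones have unique initial lifts and cocones have unique final lifts. Colimits in $\ck$ are the final lifts of colimits in $\Set$ (see \cite{AHS}, Section 21). We do not distinguish between a morphism and its underlying map, and we call the elements of $UK$ the points of $K$. A full subcategory closed under initial lifts is topological again, but it may have different final lifts. We do not assume that $\ck$ is \textit{fibre-small}, i.e., that each set carries only a set of objects.

Let $\ci$ be a small full subcategory of $\ck$. As in \cite{FR}, $\ck_\ci$ is the full subcategory of \textit{$\ci$-generated} objects, i.e., of those $K$ for which the cocone of all morphisms $C\to K$, $C\in\ci$, is final.

A \textit{plot} on a set $X$ is an object $C\in\ci$ together with a map $f:UC\to X$. Given a set $S$ of plots on $X$, we denote its final lift by $\gen{X,S}$. So a map $h:X\to UK$ is a morphism $\gen{X,S}\to K$ if and only if $hf$ is a morphism for each $f\in S$. The objects $\gen{X,S}$ are precisely the $\ci$-generated ones.

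\begin{propo}\label{dense}
The category $\ck_\ci$ is closed under final lifts, and thus under colimits, in $\ck$. The object $D=\gen{\{*\},\emptyset}$ is finitely presentable in $\ck_\ci$, and $\ci\cup\{D\}$ is dense in $\ck_\ci$.
\end{propo}
\begin{proof}
The first claim holds because final cocones compose. The functor $\hom(D,-)\cong U$ preserves colimits. Let $K,L\in\ck_\ci$ and let $(t_f:C\to L)$ be a compatible cocone indexed by the morphisms $f:C\to K$ with $C\in\ci\cup\{D\}$. Its members with domain $D$ define a map $t:UK\to UL$. Compatibility with the morphisms $D\to C$ gives $tf=t_f$ for all $f$, and $t$ is the only such map. It is a morphism because $K$ is $\ci$-generated.
\end{proof}

For each $\lambda$ we have a $\lambda$-directed colimit
\begin{equation}\label{col}
\gen{X,S}=\operatorname*{colim}_{s\in P_\lambda S}\gen{X,s}
\end{equation}
in which all morphisms are carried by $\id_X$. Therefore a morphism from a $\lambda$-presentable object of $\ck_\ci$ to $\gen{X,S}$ is already a morphism to some $\gen{X,s}$.

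\begin{propo}\label{lower}
A $\lambda$-presentable object of $\ck_\ci$ has fewer than $\lambda$ points. If $\ck_\ci$ is locally $\lambda$-presentable and $K\in\ck_\ci$, then those morphisms $C\to K$, $C\in\ci$, which factorize through a $\lambda$-presentable object form a final cocone.
\end{propo}
\begin{proof}
Let $P$ be $\lambda$-presentable. For $e\in P_\lambda(UP)$, glue two copies of $UP$ along $e$ and let $Q_e$ be the final lift of the two maps from $P$ to the resulting set. The objects $Q_e$ form a $\lambda$-directed diagram, and the two morphisms $P\to Q_\emptyset$ become equal in its colimit. So they become equal in some $Q_e$, which means that $e=UP$.

For the second claim, write $K$ as a colimit of $\lambda$-presentable objects $P_j$ and compose the colimit cocone with the final cocones $(C\to P_j)_{C\in\ci}$.
\end{proof}

\begin{defi}\label{bounded}
Let $S$ be a set of plots on $X$ and $g:UC\to X$ a plot. We write $S\vdash g$ if $g$ is a morphism $C\to\gen{X,S}$. We say that $\ci$ is \textit{$\lambda$-bounded} in $\ck$ if, for all $X$, $S$ and $g$,
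$$
S\vdash g\quad\text{implies}\quad s\vdash g\ \text{ for some } s\in P_\lambda S.
$$
\end{defi}

\begin{theo}\label{criterion}
Let $\ck$ be a topological category and $\ci$ a small full subcategory. The following conditions are equivalent, and they imply that $\ck_\ci$ is locally $\lambda$-presentable:
\begin{enumerate}
\item[(i)] each object of $\ci$ is $\lambda$-presentable in $\ck_\ci$,
\item[(ii)] each object of $\ci$ has fewer than $\lambda$ points, and $\ci$ is $\lambda$-bounded.
\end{enumerate}
The category $\ck_\ci$ is locally presentable if and only if $\ci$ is $\lambda$-bounded for some $\lambda$.
\end{theo}
\begin{proof}
Condition (i) implies (ii) by \ref{lower} and (\ref{col}), and it implies local $\lambda$-presentability by \ref{dense}.

Assume (ii). Let $(k_j:K_j\to K)$ be a $\lambda$-directed colimit in $\ck_\ci$ and $g:C\to K$ a morphism with $C\in\ci$. We have $K=\gen{UK,S}$, where $S$ consists of all composites $k_jf'$ with $f':C'\to K_j$ and $C'\in\ci$. Choose $s\in P_\lambda S$ with $s\vdash g$. The union $Y$ of the images of $g$ and of the members of $s$ has fewer than $\lambda$ elements. So, for a sufficiently large $j$, each $f\in s$ equals $k_jf'$ for a morphism $f'$ to $K_j$, and there is a map $r:UK\to UK_j$ with $k_jr(y)=y$ for all $y\in Y$.

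For $f\in s$ we have $k_jrf=k_jf'$. Altogether, these are fewer than $\lambda$ equations between points. After increasing $j$, and composing $r$ and all $f'$ with the connecting morphism, we may assume that $rf=f'$ for all $f\in s$. Then $r$ is a morphism $\gen{UK,s}\to K_j$. Hence $rg:C\to K_j$ is a morphism, and $k_jrg=g$. This factorization is essentially unique because $U$ is faithful and preserves colimits, and $|UC|<\lambda$. We have proved (i).

If $\ck_\ci$ is locally presentable, then (i) holds for some $\lambda$ because $\ci$ is small. If $\ci$ is $\lambda$-bounded, then (ii) holds for all sufficiently large regular cardinals.
\end{proof}

The next example is a variation on a construction from \cite{RTA}. Note that a rigid proper class has members of arbitrarily large cardinality, since they are pairwise non-isomorphic.

\begin{exam}\label{graphs}
Let $\crr$ be a rigid proper class of graphs. We may assume that its members have at least two vertices. Then each of them has an edge and has no loop. Let $\ck$ consist of the graphs $(X,E)$ such that either $E=X\times X$ or there is no homomorphism from a member of $\crr$ to $(X,E)$. This class is closed under initial lifts, so $\ck$ is a fibre-small topological category. The graph $C=(0\to1)$ maps to all members of $\crr$, so none of them maps to $C$. Thus $C\in\ck$, and clearly $\ck_{\{C\}}=\ck$.

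Given $\lambda$, choose $G=(X,E)\in\crr$ with $|X|\geq\lambda$. Regard $E$ as a set of plots, and let $g$ be the constant plot at a vertex $v$. Since $G$ maps to $\gen{X,E}$, the relation of $\gen{X,E}$ is $X\times X$. Hence $E\vdash g$. For $s\in P_\lambda E$, let $H$ be the subgraph of $G$ induced by $v$ and by the ends of the edges in $s$. It is a proper subgraph, so $H\in\ck$ by rigidity. Any retraction of $X$ onto the set of vertices of $H$ is a morphism $\gen{X,s}\to H$. As $H$ has no loop, $s\not\vdash g$. By \ref{criterion}, $\ck_{\{C\}}$ is not locally presentable.
\end{exam}

The same failure occurs for the category $\Delta$ of topological simplices.

\begin{theo}\label{vp}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] Vop\v enka's principle,
\item[(ii)] $\ck_\ci$ is locally presentable for each topological category $\ck$ and each small full subcategory $\ci$,
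\item[(iii)] the same holds for each fibre-small topological category $\ck$,
\item[(iv)] $\ck_\Delta$ is locally presentable for each full subcategory $\ck$ of $\Top$ which is closed under initial lifts and contains all Hausdorff spaces.
\end{enumerate}
\end{theo}
\begin{proof}
By \ref{ar} and \ref{dense}, (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. Assume that (i) fails. By \ref{trn}, there is a class $\cm$ of metric spaces of unbounded cardinalities such that each continuous map between its members is constant or an identity.

We associate a space $W(N)$ with each metric space $N$. Its underlying set is the disjoint union of $N$, of one copy $L$ of $(0,1]$, and of a copy $O_x$ of $(0,1]\setminus\{1,\frac12,\frac13,\dots\}$ for each sequence $x=(x_0,x_1,\dots)$ in $N$ with $x_n\to x_0$. Its topology is final for the following \textit{basic paths} $p_x$, and $r_y$ for $y\in N$:
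\begin{align*}
&p_x(0)=x_0,\quad p_x(1/n)=x_n,\quad p_x(t)=t\in O_x\ \text{ otherwise},\\
&r_y(0)=y,\quad r_y(t)=t\in L\ \text{ for } t>0.
\end{align*}
This space has three properties.
\begin{enumerate}
\item[(a)] $N$ is a subspace of $W(N)$. Indeed, the inclusion preserves convergent sequences, and a closed subset of $N$ has a closed preimage under each basic path.
\item[(b)] No two points of $N$ have disjoint neighbourhoods, because the sequence $1/n\in L$ converges to both.
\item[(c)] A point $z\notin N$ and any other point $z'$ have disjoint neighbourhoods. To see this, take a compactly supported continuous real function on the copy $L$ or $O_x$ containing $z$ and extend it by zero. It can be chosen to be $1$ at $z$ and $0$ at $z'$, and it is continuous along each basic path.
\end{enumerate}
Hence a continuous map $W(M)\to W(N)$ either is constant on $M$ or restricts to a continuous map $M\to N$.

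Let $\ck$ consist of the spaces $Z$ such that, for each $M\in\cm$ and each continuous $f:W(M)\to Z$, the subspace $f(M)$ is indiscrete. Then $\ck$ is closed under initial lifts, and it contains all Hausdorff spaces by (b). It also contains $W(N)$ whenever $N$ is a proper subspace of a member of $\cm$, because all continuous maps from members of $\cm$ to such an $N$ are constant.

Let $\lambda$ be uncountable and choose $M\in\cm$ with $|M|\geq\lambda$. Let $X$ be the underlying set of $W(M)$, let $S$ be the set of basic paths, and let $g$ map $[0,1]$ onto a two-point subset of $M$. We form final lifts in $\ck$. The identity $W(M)\to\gen{X,S}$ is continuous, so $M$ is indiscrete in $\gen{X,S}$. Hence $S\vdash g$.

Given $s\in P_\lambda S$, let $N$ consist of the points of $M$ visited by $g$ or by a path from $s$. Then $|N|<\lambda$ and thus $W(N)\in\ck$. The members of $s$ are basic paths of $W(N)$, so any retraction of $X$ onto the underlying set of $W(N)$ is a morphism $\gen{X,s}\to W(N)$. By (a), $g$ is not continuous as a map to $W(N)$. Therefore $s\not\vdash g$, and (iv) fails by \ref{criterion}.
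\end{proof}

\begin{rem}\label{gap}
Statement \ref{vp}(iii) is \cite{FR}, 3.6. The proof given there writes $\ck=\Mod(T)$ for a large Horn theory $T$, exhausts $T$ by sets $T_i$, and asserts that the left adjoints $\Mod(T_i)\to\Mod(T)$ are full. They need not be. If $T$ is the theory of preorders and $T_i$ contains just reflexivity, then the left adjoint is the transitive closure. It is not full, because different relations can have the same closure. By \ref{graphs}, no other choice of the theories repairs the argument in general.
\end{rem}

\section{Spaces with relations}

We now show that no large cardinals are needed for the categories used in \cite{FR}. Let $\Sigma$ be a set of relation symbols whose arities are arbitrary sets. Let $\Top[\Sigma]$ be the category of spaces equipped with an interpretation of $\Sigma$, and of continuous maps preserving the relations. It is topological. A final lift carries the final topology and the unions of the images of the relations.

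\begin{defi}
An \textit{axiom} is a morphism $A\to B$ of $\Top[\Sigma]$ carried by an identity map. An object $K$ \textit{satisfies} it if each morphism $A\to K$ is also a morphism $B\to K$. For a set $\ct$ of axioms, $\Mod(\ct)$ is the full subcategory of objects satisfying all of them.
\end{defi}

The category $\Mod(\ct)$ is closed under initial lifts, so it is topological. Recall that a space has \textit{tightness} at most $\tau$ if each point of the closure of a set $E$ lies in the closure of some $E_0\subseteq E$ with $|E_0|\leq\tau$. We call an object of $\Top[\Sigma]$ \textit{$(\theta,\tau)$-small} if it has at most $\theta$ points, its relations contain at most $\theta$ tuples altogether, and its tightness is at most $\tau$.

\begin{exam}\label{axioms}
(1) The category $\PTop$ of preordered spaces is given by one binary symbol and two axioms between finite objects.

(2) A \textit{d-space} (see \cite{Gr}) is a space with a set of continuous paths, called dipaths, which contains the constant paths and is closed under concatenation and increasing reparametrization. The category $\dSpace$ is given by one symbol of arity $[0,1]$ and by the following axioms $A\to B$, in which $A$ is always a discrete space.
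\begin{itemize}
\item $A$ is $[0,1]$ with the tuple $\id$, and $B$ has the same tuple and the Euclidean topology.
\item $A$ is a point with no tuple, and $B$ adds the constant tuple.
\item $A$ is $[0,2]$ with the tuples $t\mapsto t$ and $t\mapsto t+1$, and $B$ adds $t\mapsto2t$.
\item $A$ is $[0,1]$ with the tuple $\id$, and $B$ adds a given increasing reparametrization.
\end{itemize}
All these objects are $(\con,\aleph_0)$-small.
\end{exam}

\begin{theo}\label{zfc}
Let $\tau$ and $\theta$ be infinite cardinals with $\theta^\tau=\theta$. Let $\ct$ be a set of axioms between $(\theta,\tau)$-small objects, and let $\ci$ be a small full subcategory of $\Mod(\ct)$ consisting of $(\theta,\tau)$-small objects. Then $\Mod(\ct)_\ci$ is locally $\theta^+$-presentable.
\end{theo}
\begin{proof}
Put $\lambda=\theta^+$. By \ref{criterion}, it suffices to prove that $\ci$ is $\lambda$-bounded. Let $S$ be a set of plots on $X$. For $s\in P_\lambda S$, let $Y_s=\gen{X,s}$ be the final lift in $\Mod(\ct)$, and let $\cl_s$ be its closure operator. Let $Z$ be the colimit of the objects $Y_s$ in $\Top[\Sigma]$, taken on the set $X$.

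We first show that $Y_s$ has tightness at most $\tau$. The formula
$$
\cl'(E)=\bigcup\{\cl_s(E_0)\mid E_0\subseteq E,\ |E_0|\leq\tau\}
$$
defines a finer topology of tightness at most $\tau$. Let $Y'$ have this topology and the relations of $Y_s$. An object of tightness at most $\tau$ has the same morphisms to $Y'$ as to $Y_s$. So $Y'$ satisfies $\ct$, and the members of $s$ are morphisms to $Y'$. Thus the identity $Y_s\to Y'$ is a morphism, and $Y'=Y_s$.

Next, for each $E\subseteq X$,
\begin{equation}\label{clo}
\cl_Z(E)=\bigcup_{s\in P_\lambda S}\cl_s(E).
\end{equation}
The right-hand side $W$ lies between $E$ and $\cl_Z(E)$, so it suffices to check that $W$ is closed in each $Y_t$. If $x\in\cl_t(W)$, then $x\in\cl_t(W_0)$ for some $W_0\subseteq W$ with $|W_0|\leq\tau$. Since $\tau<\lambda$, there is $s\supseteq t$ with $W_0\subseteq\cl_s(E)$. Then $x\in\cl_s(W_0)\subseteq\cl_s(E)\subseteq W$.

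We claim that each morphism $g:A\to Z$ from a $(\theta,\tau)$-small object is a morphism to some $Y_s$. The map $g$ is continuous into $Y_s$ as soon as $g(a)\in\cl_s(g(E))$ for all pairs $(a,E)$ with $a\in\cl_A(E)$ and $|E|\leq\tau$. There are at most $\theta^\tau=\theta$ such pairs, and by (\ref{clo}) each of these conditions holds for some $s$. Likewise, each of the at most $\theta$ tuples of $A$ is sent into the corresponding relation of some $Y_s$. The union of all the sets $s$ so chosen belongs to $P_\lambda S$, which proves the claim.

Since each $Y_s$ satisfies $\ct$, the claim shows that $Z$ does. Hence the identity $\gen{X,S}\to Z$ is a morphism. If $S\vdash g$, then $g$ is a morphism to $Z$, and the claim yields $s\in P_\lambda S$ with $s\vdash g$.
\end{proof}

Any set of objects consists of $(2^\tau,\tau)$-small ones when $\tau$ is large enough. We obtain

\begin{coro}\label{all}
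For each set $\ct$ of axioms and each small full subcategory $\ci$ of $\Mod(\ct)$, the category $\Mod(\ct)_\ci$ is locally presentable. In particular, this holds for $\Top_\ci$, $\PTop_\ci$ and $\dSpace_\ci$.
\end{coro}

Following \cite{FR}, 4.5, let $\cB\subseteq\dSpace$ consist of the cubes $I_1\times\dots\times I_n$, where each $I_k$ is the unit interval with either all paths or all increasing paths as dipaths.

\begin{theo}\label{sharp}
(i) Each of the categories $\Top_\Delta$ and $\dSpace_\cB$ is locally $\lambda$-presentable if and only if $\lambda>\con$.

(ii) Let $\kappa$ be infinite and let $\ci\subseteq\Top$ be a set of spaces with at most $\kappa$ points. Then $\Top_\ci$ is locally $(2^\kappa)^+$-presentable. If $\ci$ contains a copy of every such space, then $\Top_\ci$ is not locally $\lambda$-presentable for any $\lambda\leq2^\kappa$.
\end{theo}
\begin{proof}
(i) Simplices and cubes are metrizable and have at most $\con$ points and at most $\con$ continuous paths. So \ref{zfc} applies with $\theta=\con$ and $\tau=\aleph_0$. Suppose that one of the two categories is locally $\lambda$-presentable with $\lambda\leq\con$. By \ref{lower}, the unit interval is the final lift of a set of morphisms from simplices, or from cubes, whose images have fewer than $\con$ points. These images are connected, so the morphisms are constant. This makes the interval discrete, which is absurd.

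(ii) For the first claim, take $\tau=\kappa$ and $\theta=2^\kappa$ in \ref{zfc}. Let $\lambda\leq2^\kappa$. There is an independent family $(A_\alpha)_{\alpha<\lambda}$ of subsets of $\kappa$ (see \cite{J}, Chapter 7). So, for each finite $e\subseteq\lambda$, there is an ultrafilter $\cd_e$ on $\kappa$ which contains $A_\alpha$ exactly when $\alpha\in e$. Let $\cd$ be a cluster point of the net $(\cd_e)$ in the compact space of ultrafilters on $\kappa$. Then $\cd$ contains each $A_\alpha$, and it includes the filter $\cf=\bigcap_e\cd_e$.

For a possibly improper filter $\mathcal G$ on $\kappa$, let $X(\mathcal G)$ be the space $\kappa\cup\{\infty\}$ in which the points of $\kappa$ are isolated and the neighbourhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\in\mathcal G$. All these spaces belong to $\Top_\ci$. The space $X(\cf)$ is the $\lambda$-directed colimit of the spaces $X_s=X(\bigcap_{e\in s}\cd_e)$, where $s$ is a set of fewer than $\lambda$ finite subsets of $\lambda$.

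Let $h:P\to X(\cd)$ be continuous, where $P$ is $\lambda$-presentable in $\Top_\ci$. Then $h$ is continuous into $X(\cf)$, and therefore into some $X_s$. Choose $\alpha\in\lambda\setminus\bigcup s$. The set $A_\alpha\cup\{\infty\}$ is open in $X(\cd)$, and $(\kappa\setminus A_\alpha)\cup\{\infty\}$ is open in $X_s$. Hence $h^{-1}(\infty)$ is open. Since $\{\infty\}$ is not open in $X(\cd)$, this space is not a colimit of $\lambda$-presentable objects.
\end{proof}

\section{Fr\"olicher spaces}

The situation changes for structures which are determined by functions into fixed objects. A set $\ca$ of objects is \textit{initially dense} in $\ck$ if, for each $K$, the cone of all morphisms from $K$ to members of $\ca$ is initial.

\begin{propo}\label{upper}
Let $\mu$ be infinite, let $\ca$ be an initially dense set of at most $\mu$ objects of a topological category $\ck$, and let $\ci$ be small. Assume that all objects of $\ca$ and of $\ci$ have at most $\mu$ points. If $\lambda$ is $\mu^+$-strongly compact, then $\ck_\ci$ is locally $\lambda$-presentable.
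\end{propo}
\begin{proof}
Since $\lambda>\mu$, we only have to show that $\ci$ is $\lambda$-bounded. Let $S$ be a set of plots on $X$, and assume that $s\not\vdash g$ for all $s\in P_\lambda S$. For each $s$, choose $A_s\in\ca$ and a morphism $\varphi_s:\gen{X,s}\to A_s$ such that $\varphi_sg$ is not a morphism.

The sets $\{s\mid f\in s\}$, $f\in S$, generate a $\lambda$-complete filter on $P_\lambda S$. Extend it to a $\mu^+$-complete ultrafilter. There is $A\in\ca$ such that $A_s=A$ for almost all $s$. For each $x\in X$, there is $\varphi(x)\in UA$ such that $\varphi_s(x)=\varphi(x)$ for almost all $s$. The domain of a plot $f$ has at most $\mu$ points, so $\varphi f=\varphi_sf$ for almost all $s$. Consequently $\varphi f$ is a morphism for each $f\in S$, while $\varphi g$ is not. Thus $S\not\vdash g$.
\end{proof}

For the converse results we use reduced powers. Let $A$ be an object of $\ck$ and $\cf$ a filter on a set $J$. Let $E$ be the quotient of $(UA)^J$ by the relation of agreeing on a member of $\cf$. Denote by $q:(UA)^J\to E$ the quotient map and by $d:UA\to E$ the diagonal map. Let $S$ consist of the plots $qc$, where $C\in\ci$ and all coordinates $c_j$ of $c:UC\to(UA)^J$ are morphisms $C\to A$. We keep this notation for the rest of the paper.

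\begin{lemma}\label{power}
Let $\cf$ be $\lambda$-complete and let the objects of $\ci$ have fewer than $\lambda$ points. Then, for each $s\in P_\lambda S$, there is a morphism $\varphi:\gen{E,s}\to A$ with $\varphi d=\id$.
\end{lemma}
\begin{proof}
Choose a section $\sigma$ of $q$ which sends each $d(a)$ to the constant family $a$. Write each $f\in s$ as $qc$ with $c$ as above. For each point $t$ of the domain of $f$, the set $\{j\mid\sigma(f(t))_j=c_j(t)\}$ belongs to $\cf$. There are fewer than $\lambda$ of these sets, so they have a common element $j$. Put $\varphi(z)=\sigma(z)_j$. Then $\varphi d=\id$, and $\varphi f=c_j$ is a morphism for each $f\in s$.
\end{proof}

We recall Fr\"olicher's construction (see \cite{FK}).

\begin{defi}
Let $\ch$ be a set of maps from a set $T$ to a set $A$. An \textit{$\ch$-space} is a set $X$ with a set of maps $T\to X$, called \textit{curves}, and a set of maps $X\to A$, called \textit{functions}, such that
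\begin{enumerate}
\item $\varphi:X\to A$ is a function if and only if $\varphi\gamma\in\ch$ for all curves $\gamma$,
\item $\gamma:T\to X$ is a curve if and only if $\varphi\gamma\in\ch$ for all functions $\varphi$.
\end{enumerate}
A morphism is a map $h$ such that $\varphi h\gamma\in\ch$ for all curves $\gamma$ of its domain and all functions $\varphi$ of its codomain. We denote the resulting category by $\Fr(\ch)$. For $\ch=C^\infty(\R,\R)$ it is the category $\Fr$ of \textit{Fr\"olicher spaces}.
\end{defi}

The category $\Fr(\ch)$ is fibre-small and topological: the functions of the final lift of $(h_i:X_i\to X)$ are the maps $\varphi$ such that each $\varphi h_i$ is a function. We make $T$ an object by taking $\ch$ as its functions, and $A$ an object by taking $\ch$ as its curves. Morphisms $T\to X$ are then the curves of $X$, and morphisms $X\to A$ are its functions. Hence $\Fr(\ch)_{\{T\}}=\Fr(\ch)$, and $\{A\}$ is initially dense.

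The next proof adapts the classical Mackey--Ulam argument for linear functionals on $\R^J$. It uses Boman's theorem \cite{B}, which says that a map $\R^n\to\R$ is smooth if its composite with each smooth curve is smooth.

\begin{lemma}\label{ulam}
Let $\ck=\Fr$, $\ci=\{\R\}$ and $A=\R$. If $\gen{E,S}$ has a non-constant function, then $\cf$ is contained in an $\omega_1$-complete ultrafilter.
\end{lemma}
\begin{proof}
Composing the function with $q$, we get a non-constant map $\Phi:\R^J\to\R$ which is smooth along each curve with smooth coordinates. There are $x,v\in\R^J$ such that $t\mapsto\Phi(x+tv)$ has a non-zero derivative at $0$. For $w\in\R^J$ put
$$
L(w)=\frac{d}{dt}\Big|_{t=0}\Phi(x+tvw),
$$
where $vw$ is the pointwise product. By Boman's theorem, the maps $(t,t')\mapsto\Phi(x+tvw+t'vw')$ are smooth, and therefore $L$ is linear. We have $L(1)\neq0$, and $L(w)=0$ whenever $w$ vanishes on a member of $\cf$.

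Call $B\subseteq J$ \textit{large} if $L(w)\neq0$ for some $w$ vanishing outside $B$. The sets which are not large form a proper ideal, and it contains the complements of the members of $\cf$. We claim that there is no sequence $B_1,B_2,\dots$ of large sets such that each $j\in J$ lies in only finitely many $B_n$.

Assume the contrary, and choose $w_n$ vanishing outside $B_n$ with $L(w_n)=1$. Choose smooth $\beta_n:\R\to\R$ which is $1$ at $1/n$ and vanishes at $0$ and at $1/m$ for $m\neq n$. Each coordinate of
$$
c(r)=\sum_n\beta_n(r)w_n
$$
is a finite sum of smooth maps. By Boman's theorem, $(r,t)\mapsto\Phi(x+tv\,c(r))$ is smooth. Hence $r\mapsto L(c(r))$ is continuous. But this map is $1$ at each $1/n$ and $0$ at $0$. The claim is proved.

In particular, there is no infinite disjoint family of large sets. So some large set $B_0$ is not a union of two disjoint large sets. Then
$$
\cd=\{B\subseteq J\mid B\cap B_0\text{ is large}\}
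$$
is an ultrafilter containing $\cf$. By the claim, no decreasing sequence in $\cd$ has empty intersection. Thus $\cd$ is $\omega_1$-complete.
\end{proof}

\begin{theo}\label{fro}
The category $\Fr$ of Fr\"olicher spaces is locally $\lambda$-presentable if and only if $\lambda$ is $\omega_1$-strongly compact. In particular, it is not locally presentable if there is no measurable cardinal.
\end{theo}
\begin{proof}
Sufficiency is \ref{upper} with $\mu=\con$. Let $\Fr$ be locally $\lambda$-presentable. The constant curves do not form a final cocone to $\R$. So, by \ref{lower}, some non-constant smooth map $\R\to\R$ factorizes through a $\lambda$-presentable object $P$. Thus $P$ has a non-constant curve $\gamma$, and $\con\leq|UP|<\lambda$.

Let $\cf$ be a $\lambda$-complete filter. By \ref{ulam}, it suffices to find a non-constant function on $\gen{E,S}$. Suppose that there is none. Then every map $UP\to E$ is a morphism $P\to\gen{E,S}$. Choose such a map $h$ with values in $\{d(0),d(1)\}$ for which $h\gamma$ is not constant. By (\ref{col}), $h$ is a morphism to $\gen{E,s}$ for some $s\in P_\lambda S$. With $\varphi$ from \ref{power}, we get a smooth map $\varphi h\gamma:\R\to\R$ whose image is $\{0,1\}$. This is impossible.
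\end{proof}

The large cardinals in \ref{upper} are needed for every $\mu$. To show this we use the description of ultrafilters by equivariant maps, which goes back to Isbell \cite{I}.

\begin{theo}\label{simple}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] for each $\mu$ there is a $\mu$-strongly compact cardinal,
\item[(ii)] $\ck_\ci$ is locally presentable for each topological category $\ck$ having an initially dense set of objects and each small full subcategory $\ci$.
\end{enumerate}
\end{theo}
\begin{proof}
By \ref{upper}, (i) implies (ii). Assume (ii) and let $\mu$ be infinite. Put $A=\mu$ and $T=A^A$, and let $\ch$ consist of the evaluation maps $h\mapsto h(a)$, $a\in A$. By \ref{criterion}, $\{T\}$ is $\lambda$-bounded in $\Fr(\ch)$ for some $\lambda>|T|$. We show that $\lambda$ is $\mu^+$-strongly compact.

Let $\cf$ be a $\lambda$-complete filter on $J$, and let $g:T\to E$ be constant with the value $d(0)$. No member of $\ch$ is constant, so \ref{power} shows that $s\not\vdash g$ for all $s\in P_\lambda S$. Hence $S\not\vdash g$, and therefore $\gen{E,S}$ has at least one function $\varphi$. Put $\Phi=\varphi q$.

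For $x\in A^J$, all coordinates of the map $T\to A^J$, $h\mapsto hx$, belong to $\ch$. So $h\mapsto\Phi(hx)$ is the evaluation at some point of $A$. Taking $h=\id$, we see that this point is $\Phi(x)$. Thus
$$
\Phi(hx)=h(\Phi(x))\quad\text{for all } h:A\to A \text{ and } x:J\to A.
$$
Let $\cd$ consist of the sets $B\subseteq J$ whose characteristic maps satisfy $\Phi(\chi_B)=1$. For $Z\subseteq A$, the equation with $h=\chi_Z$ says that $x^{-1}(Z)\in\cd$ if and only if $\Phi(x)\in Z$. Any two subsets of $J$ are preimages under a common $x$, so $\cd$ is an ultrafilter. Each $x:J\to A$ is constant on a member of $\cd$, so $\cd$ is $\mu^+$-complete. Finally, $B\in\cf$ implies $q(\chi_B)=q(\chi_J)$ and thus $B\in\cd$.
\end{proof}

We finish by returning to simplices. Let $\CReg$ be the category of completely regular spaces, with no further separation axiom. It is closed under initial lifts in $\Top$, and $\{\R\}$ is initially dense in it. We use the theorem of Mazur \cite{M} that each sequentially continuous map $2^\kappa\to\R$ is continuous, unless there is a weakly inaccessible cardinal $\leq\kappa$.

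\begin{theo}\label{creg}
If there is an $\omega_1$-strongly compact cardinal, then $\CReg_\Delta$ is locally presentable. If there is no weakly inaccessible cardinal, then it is not.
\end{theo}
\begin{proof}
The first claim follows from \ref{upper}. Assume that $\CReg_\Delta$ is locally presentable. Then $\Delta$ is $\lambda$-bounded in $\CReg$ for some $\lambda>\con$. Take $A=\R$ and $J=\lambda$, and let $\cf$ consist of the sets $B$ with $|\lambda\setminus B|<\lambda$. Let $g$ map $[0,1]$ onto $\{d(0),d(1)\}$. By \ref{power} and boundedness, $S\not\vdash g$. So some continuous $\varphi:\gen{E,S}\to\R$ separates $d(0)$ from $d(1)$.

The map $\Phi=\varphi q$ is continuous along each path in $\R^\lambda$. If $x_n\to x$ in $\R^\lambda$, then linear interpolation gives a path sending $1/n$ to $x_n$ and $0$ to $x$. Hence $\Phi$ is sequentially continuous. On $2^\lambda$, it takes the value $\Phi(0)$ at all finitely supported points. These points are dense and $\Phi(1)\neq\Phi(0)$, so $\Phi$ is not continuous on $2^\lambda$. By Mazur's theorem, there is a weakly inaccessible cardinal.
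\end{proof}

In contrast to \ref{vp}, \ref{fro} and \ref{simple}, the last theorem is not an equivalence. We have not determined the exact strength of the local presentability of $\CReg_\Delta$.

\begin{thebibliography}{AHS}

\bibitem[AHS]{AHS} J. Ad\'amek, H. Herrlich and G. E. Strecker, \textit{Abstract and Concrete Categories}, Wiley 1990.

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \textit{Locally Presentable and Accessible Categories}, Cambridge University Press 1994.

\bibitem[BM]{BM} J. Bagaria and M. Magidor, Group radicals and strongly compact cardinals, Trans. Amer. Math. Soc. 366 (2014), 1857--1877.

\bibitem[B]{B} J. Boman, Differentiability of a function and of its compositions with functions of one variable, Math. Scand. 20 (1967), 249--268.

\bibitem[EA]{EA} K. Eda and Y. Abe, Compact cardinals and abelian groups, Tsukuba J. Math. 11 (1987), 353--360.

\bibitem[FR]{FR} L. Fajstrup and J. Rosick\'y, A convenient category for directed homotopy, Theory Appl. Categ. 21 (2008), 7--20. We use the numbering of arXiv:0708.3937.

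\bibitem[FK]{FK} A. Fr\"olicher and A. Kriegl, \textit{Linear Spaces and Differentiation Theory}, Wiley 1988.

\bibitem[G1]{G1} P. Gaucher, Homotopical interpretation of globular complex by multipointed d-space, arXiv:0710.3553.

\bibitem[G2]{G2} P. Gaucher, Regular clock maps and trace spaces, arXiv:2606.02478.

\bibitem[Gr]{Gr} M. Grandis, Directed homotopy theory I, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 44 (2003), 281--316.

\bibitem[I]{I} J. R. Isbell, Adequate subcategories, Illinois J. Math. 4 (1960), 541--552.

\bibitem[J]{J} T. Jech, \textit{Set Theory}, third edition, Springer 2003.

\bibitem[M]{M} S. Mazur, On continuous mappings on Cartesian products, Fund. Math. 39 (1952), 229--238.

\bibitem[RTA]{RTA} J. Rosick\'y, V. Trnkov\'a and J. Ad\'amek, Unexpected properties of locally presentable categories, Algebra Universalis 27 (1990), 153--170.

\bibitem[T]{T} V. Trnkov\'a, Non-constant continuous mappings of metric or compact Hausdorff spaces, Comment. Math. Univ. Carolinae 13 (1972), 283--295.

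\end{thebibliography}

\end{document}
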